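\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\fU{\mathfrak{U}}
\def\Ob{\mathcal{O}b}
\def\tB{\widetilde{B}}
\newcommand{\pts}[1]{\langle #1\rangle}

\title[Torified varieties with reduced fibres]{A short proof that affinely torified varieties with reduced fibres are defined over $\F_1$}
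\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'opez Pe\~na and Lorscheid assert that every affinely torified variety $X$ is the base extension of a variety over $\F_1$ built from its tori, both in the sense of Connes--Consani and in the sense of Soul\'e. This is false for $X=\Spec\Z[2t,t^2,t^3]$. We give a short, self-contained proof of a corrected statement. Its main hypothesis is that the fibres $X\otimes\F_p$ are reduced, which for affine $X$ is also necessary. Both geometries are handled by one elementary lemma.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The field with one element was suggested by Tits \cite{Tits}. Soul\'e \cite{Soule} defined a variety over $\F_1$ as a functor of points together with complex data, which jointly determine a scheme over $\Z$ by a universal property. He showed that smooth toric varieties arise in this way. Connes and Consani \cite{CC} modified the definition and treated Chevalley schemes over $\F_{1^2}$.

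L\'opez Pe\~na and Lorscheid \cite{LL} brought these examples together. To a scheme $X$ that is decomposed into split tori, compatibly with an affine cover, they attach a gadget $\cL(X)$ after Connes--Consani and an object $\cS(X)$ after Soul\'e. Their main result \cite[Theorems 2.10 and 3.11]{LL} states that both are varieties over $\F_1$ with base extension $X$, functorially in $X$. It is taken up again in the survey \cite[section 2.9]{Map}. We know of no other proof and of no published correction.

\emph{The result cannot be proved as printed, because it is false.} The schemes $\Spec\Z[2t,t^2,t^3]$ and $\A^1$ are not isomorphic, but they have the same tori and the same complexification, hence the same gadgets (Example \ref{ex:main}). What is missing is the condition
\begin{equation}\tag{R}
 X\otimes\F_p\ \text{ is reduced for every prime }p.
\end{equation}
It holds for toric varieties and for smooth schemes, in particular for Chevalley schemes. We prove the following.

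\begin{maintheorem}
Let $X$ be an affinely torified variety.
\begin{enumerate}
\item If $X$ is separated and satisfies \textup{(R)}, then $\cL(X)$ is a CC--variety with base extension $X$, functorially for all torified morphisms.
\item If $X$ satisfies \textup{(R)}, then $\cS(X)$ is an S--variety with base extension $X$. The same holds if the maximal atlas in the definition of $\cS(X)$ is replaced by any atlas. For separated varieties, the minimal atlas makes the construction functorial for all torified morphisms.
\item If $X$ is affine, then in either geometry its gadget is an affine variety over $\F_1$ with base extension isomorphic to $X$ if and only if \textup{(R)} holds.
\end{enumerate}
\end{maintheorem}

The other two departures from \cite{LL} are also forced: (1) fails without separatedness (Example \ref{ex:sep}), and functoriality in (2) fails for the maximal atlas (Example \ref{ex:atlas}). In (1) the base extension is glued from the torified affine opens, as it is in the proof in \cite{LL} (see Example \ref{ex:limit}).

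The argument of \cite{LL} imports the case of a torus from \cite{CC}, and from Soul\'e's theorem on toric varieties by way of a comparison of two functors. It then extends rational maps from the open tori, which is where the error occurs, and it concludes with Soul\'e's gluing results. We restrict functions to \emph{all} tori at once. This embeds the coordinate ring $B$ into a product $P$ of Laurent polynomial rings. Condition (R) makes $P/B$ torsion-free, and this gives the affine universal property in both geometries. No rational maps, irreducible components or toric geometry occur, and only definitions are taken from the literature on $\F_1$.

Several ingredients have predecessors. Testing a Laurent polynomial in finite group rings is the method of \cite[section 5]{Soule} and \cite[section 3]{CC}, where it takes the form of a computation of Fourier coefficients. For Chevalley schemes, \cite{CC} tests integrality on the big cell by a theorem of Chevalley. That a reduced special fibre lets one test integrality pointwise is familiar from rigid geometry \cite{BLR}. The Yoneda argument in Theorem \ref{thm:S} adapts the proof of \cite[Proposition 3]{Soule}.

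Section \ref{sec:tor} contains the key lemma. Sections \ref{sec:CC} and \ref{sec:S} recall the two geometries and prove the theorem. Section \ref{sec:rem} collects the counterexamples and is not used in the proof.

\section{Torified varieties}\label{sec:tor}

\subsection{Tori and charts}

\begin{definition}
A \emph{torified variety} is a reduced scheme $X$ of finite type over $\Z$ with a partition into finitely many locally closed subschemes $T_i=\Spec\Z[A_i]$, where each $A_i$ is a free abelian group of finite rank. A morphism $X\to X'$ is \emph{torified} if it maps each $T_i$ to some $T'_j$ by a group homomorphism. A \emph{chart} is an affine open subscheme that is a union of tori $T_i$. An \emph{atlas} is a set of charts covering $X$, and $X$ is \emph{affinely torified} if it has an atlas.
\end{definition}

For a nonzero ring $R$ and a subgroup $M\subset R^\times$, put
\[
 X\pts{M}\ =\ \coprod_i\Hom(A_i,M)\ \subset\ \coprod_i T_i(R)\ \subset\ X(R).
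\]
The last map is injective because the $T_i$ are disjoint subschemes and $\Spec R$ is nonempty. A torified morphism maps $X\pts{M}$ into $X'\pts{M}$.

\begin{lemma}\label{lem:charts}
Let $f:X\to X'$ be a torified morphism with $X'$ separated. If $U\subset X$ and $U'\subset X'$ are charts, then $U\cap f^{-1}(U')$ is a chart.
\end{lemma}

\begin{proof}
It is an open union of tori. It is affine because it is the closed subscheme $U\times_{X'}U'$ of $U\times U'$.
\end{proof}

In particular, the charts of a separated affinely torified variety are closed under intersection. So each $T_i$ lies in a smallest chart $U_i$. We call $\{U_i\}$ the \emph{minimal atlas}. The \emph{maximal atlas} consists of all charts.

\subsection{Integral functions}

Let $X=\Spec B$ be a torified variety and put $P=\prod_i\Z[A_i]$. The restriction map $B\to P$ is injective, since $B$ is reduced and the tori cover $X$. Writing a subscript $\C$ for $-\otimes_\Z\C$, we can therefore define
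\[
 \tB\ =\ B_\C\cap P\ \subset\ P_\C .
\]
A function $b\in B_\C$ has a value $b(x)\in R_\C$ at each point $x\in X(R)$.

\begin{lemma}\label{lem:key}\
\begin{enumerate}
\item If $b\in\tB$, then $b(x)\in R$ for every nonzero torsion-free ring $R$ and every $x\in X\pts{R^\times}$.
\item If $b\in B_\C$ and $b(x)\in\Z[D]$ for every finite abelian group $D$ and every $x\in X\pts{D}$, then $b\in\tB$.
\item If $X$ satisfies \textup{(R)}, then $\tB=B$.
\item With or without \textup{(R)}, the ring $\tB/p\tB$ is reduced for every prime $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in\Hom(A_i,R^\times)$, then $b(x)$ is the image of $b|_{T_i}\in\Z[A_i]$ under $\Z[A_i]\to R$.

(2) Write $b|_{T_i}=\sum c_a\,a\in\C[A_i]$. For large $n$, the finitely many $a$ with $c_a\ne0$ stay distinct in $D=A_i/nA_i$. If $x:A_i\to D$ is the projection, these $c_a$ are coefficients of $b(x)\in\Z[D]$. So they are integers.

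(3) An element of $B\cap pP$ vanishes at every point of the reduced scheme $X\otimes\F_p$, so it lies in $pB$. Hence $P/B$ has no $p$--torsion for any $p$, and it injects into $(P/B)_\C=P_\C/B_\C$. This says that $B_\C\cap P=B$.

(4) Since $p$ is invertible in $B_\C$, we have $\tB\cap pP=p\tB$. So $\tB/p\tB$ is a subring of the reduced ring $\prod_i\F_p[A_i]$.
\end{proof}

\section{Connes and Consani's geometry}\label{sec:CC}

\subsection{CC--gadgets and CC--varieties}

We follow \cite[section 2]{LL}.

\begin{definition}
A \emph{CC--gadget} $W$ consists of a functor $\underline W$ from finite abelian groups to sets, a complex variety $W_\C$, and natural evaluation maps $\underline W(D)\to W_\C(\C[D])$. A \emph{morphism} is a natural transformation together with a morphism of complex varieties, compatible with evaluation. It is an \emph{immersion} if the first is injective and the second is an immersion. A reduced scheme $Y$ of finite type over $\Z$ has the gadget $\cG(Y)$ given by $D\mapsto Y(\Z[D])$ and $Y_\C$.

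Let $\underline W$ take values in finite graded sets. Then $W$ is an \emph{affine CC--variety} with \emph{base extension} $W_\Z$, a reduced affine scheme of finite type, if there is an immersion $W\to\cG(W_\Z)$ that induces bijections
\[
 \Hom(W_\Z,Y)\ \longrightarrow\ \Hom(W,\cG(Y))
\]
for all reduced affine $Y$ of finite type, and if $\#\underline W(D)=\#W_\Z(\F_q)$ whenever $\#D=q-1$.

An \emph{open subgadget} of $W$ is an open subscheme of $W_\C$ together with all points whose evaluation lands in it. We call $W$ a \emph{CC--variety} if $\underline W$ and $W_\C$ are covered by open subgadgets that are affine CC--varieties. A \emph{morphism of CC--varieties} is a morphism of gadgets whose source has such a cover, each member of which maps into an open affine subvariety of the target.
\end{definition}

For a torified variety $X$, the gadget $\cL(X)\subset\cG(X)$ has the complex variety $X_\C$ and the functor $D\mapsto X\pts{D}$, graded by the ranks of the $A_i$. The base extension of a CC--variety is the direct limit of those of its open affine subvarieties. For $\cL(X)$ we take this limit over the $\cL(U)$, where $U$ runs through the charts, as in the proof of \cite[Theorem 2.10]{LL}.

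\subsection{Affinely torified varieties as CC--varieties}

\begin{proposition}\label{prop:CC}
Let $X=\Spec B$ be a torified variety. If $X$ satisfies \textup{(R)}, then $\cL(X)\subset\cG(X)$ is an affine CC--variety with base extension $X$. In general, if $\cL(X)$ is an affine CC--variety, then its base extension is $\Spec\tB$, which satisfies \textup{(R)}.
\end{proposition}

\begin{proof}
Since $\Z[D]\to\C[D]$ is injective, a morphism $\cL(X)\to\cG(\Spec C)$ is determined by its complex part, a ring homomorphism $C\to B_\C$. A homomorphism occurs precisely when every $b$ in its image satisfies $b(x)\in\Z[D]$ for all $D$ and all $x\in X\pts{D}$. By Lemma \ref{lem:key}(1) and (2), we obtain
\[
 \Hom\bigl(\cL(X),\cG(\Spec C)\bigr)\ =\ \Hom(C,\tB),
\]
naturally in $C$. Under (R) we have $\tB=B$, and this is the universal property. If $\#D=q-1$, then both $X\pts{D}$ and $X(\F_q)$ have $\sum_i(q-1)^{\operatorname{rk}A_i}$ elements.

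In general, if $\Spec C$ is a base extension, the universal property for $Y=\A^1$ says that the associated homomorphism $C\to\tB$ is bijective. Now apply Lemma \ref{lem:key}(4).
\end{proof}

\begin{theorem}\label{thm:CC}
On separated affinely torified varieties satisfying \textup{(R)}, the functor $\cL$ takes values in the category of CC--varieties. Its composition with base extension is isomorphic to the functor that forgets the torification.
\end{theorem}

\begin{proof}
Let $U$ be a chart. The evaluation of a point of $\Hom(A_i,D)$ lands in $U_\C$ if and only if $T_i\subset U$. Thus $\cL(U)$ is an open subgadget of $\cL(X)$. By Proposition \ref{prop:CC} it is an affine CC--variety with base extension $U$. These subgadgets cover $\cL(X)$. The charts cover $X$ and are closed under intersection, so their direct limit is $X$.

If $f:X\to X'$ is torified, then $\cG(f)$ restricts to a morphism $\cL(f):\cL(X)\to\cL(X')$. By Lemma \ref{lem:charts}, $X$ is covered by charts $U$ that map into charts $U'$, so $\cL(f)$ is a morphism of CC--varieties. The base extension of $\cL(U)\to\cL(U')$ is $f|_U$ by uniqueness in the universal property. Hence that of $\cL(f)$ is $f$.
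\end{proof}

\section{Soul\'e's geometry}\label{sec:S}

\subsection{S--objects and S--varieties}

We follow \cite[section 3]{LL}. Let $\cR$ be the category of rings that are finite and flat over $\Z$, with the convention $1\neq0$. For $R\in\cR$, the group $\mu(R)$ of roots of unity is finite, as it embeds into $(R\otimes\Q)_{\mathrm{red}}$, a finite product of number fields. In the next definition, $Y$, $V_\Z$ and $F_\Z$ are schemes of finite type over $\Z$.

\begin{definition}
An \emph{S--gadget} $V$ consists of a functor $\underline V$ from $\cR$ to sets, a complex algebra $\cA_V$, and natural evaluation maps $\underline V(R)\to\Hom(\cA_V,R_\C)$. A \emph{morphism} is a natural transformation together with an algebra homomorphism in the opposite direction, compatible with evaluation. It is an \emph{immersion} if both are injective. The gadget $\cT(Y)$ is given by $R\mapsto Y(R)$ and $\cO(Y_\C)$. An \emph{affine S--variety} is a gadget $V$ with all $\underline V(R)$ finite and with an immersion $V\to\cT(V_\Z)$, where $V_\Z$ is affine, that induces $\Hom(V_\Z,Y)\cong\Hom(V,\cT(Y))$ for all affine $Y$.

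An \emph{S--object} consists of a contravariant functor $F$ from affine S--varieties to sets, a complex algebra $\cA_F$, and natural evaluation maps $F(V)\to\Hom(\cA_F,\cA_V)$. Morphisms and immersions are defined as before. The object $\Ob(Y)$ is given by $V\mapsto\Hom(V_\Z,Y)$ and $\cO(Y_\C)$, with evaluation by pullback of functions. An \emph{S--variety} with \emph{base extension} $F_\Z$ is an object with all $F(\cT(\Spec R))$ finite and with an immersion $F\to\Ob(F_\Z)$ that induces $\Hom(F_\Z,Y)\cong\Hom(F,\Ob(Y))$ for all $Y$.
\end{definition}

If a torified variety $U$ is affine, the gadget $\cS_0(U)\subset\cT(U)$ has the algebra $\cO(U_\C)$ and the functor $R\mapsto U\pts{\mu(R)}$. If $X$ has an atlas $\fU$, the object $\cS(X,\fU)\subset\Ob(X)$ has the algebra $\cO(X_\C)$ and the functor
\[
 F(V)\ =\ \bigcup_{U\in\fU}\Hom(V,\cS_0(U))\ \subset\ \Hom(V_\Z,X).
\]
By the universal property of $V$, this is the set of morphisms $V_\Z\to X$ that factor through a member of $\fU$ and carry $\underline V(R)$ into $X\pts{\mu(R)}$ for all $R$. The object $\cS(X)$ of \cite{LL} is the one given by the maximal atlas.

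\subsection{Affinely torified varieties as S--varieties}

\begin{proposition}\label{prop:S}
Let $X=\Spec B$ be a torified variety. If $X$ satisfies \textup{(R)}, then $\cS_0(X)\subset\cT(X)$ is an affine S--variety with base extension $X$. In general, if $\cS_0(X)$ is an affine S--variety, then its base extension is $\Spec\tB$, which satisfies \textup{(R)}.
\end{proposition}

\begin{proof}
A morphism $\cS_0(X)\to\cT(\Spec C)$ is a homomorphism $C\to B_\C$ such that every $b$ in its image satisfies $b(x)\in R$ for all $R\in\cR$ and all $x\in X\pts{\mu(R)}$. Since $\Z[D]\in\cR$ and $D\subset\mu(\Z[D])$, Lemma \ref{lem:key}(1) and (2) identify these morphisms with $\Hom(C,\tB)$. Both claims follow as in Proposition \ref{prop:CC}.
\end{proof}

Propositions \ref{prop:CC} and \ref{prop:S} prove part (3) of the theorem in the introduction. It remains to prove part (2).

\begin{theorem}\label{thm:S}
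Let $X$ and $X'$ be torified varieties satisfying \textup{(R)}, with atlases $\fU$ and $\fU'$.
\begin{enumerate}
\item The object $\cS(X,\fU)\subset\Ob(X)$ is an S--variety with base extension $X$.
\item A torified morphism $f:X\to X'$ is the base extension of a morphism $\cS(X,\fU)\to\cS(X',\fU')$, necessarily unique, if and only if it maps each member of $\fU$ into a member of $\fU'$.
\item This condition always holds for separated varieties with their minimal atlases. On these, $\cS$ is thus a functor whose composition with base extension forgets the torification.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $F=\cS(X,\fU)$. The set $F(\cT(\Spec R))$ lies in $X\pts{\mu(R)}$, so it is finite. Let $\varphi:F\to\Ob(Y)$ be a morphism. We must show that it is the restriction of $\Ob(h)$ for a unique $h:X\to Y$.

For $U\in\fU$, Proposition \ref{prop:S} makes the inclusion $j_U:U\to X$ an element of $F(\cS_0(U))$. Put $h_U=\varphi(j_U):U\to Y$. Any $h$ as required restricts to $h_U$, so there is at most one. By naturality,
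\begin{equation}\tag{$*$}
 \varphi(g)=h_U\circ g\qquad\text{for every }g\in F(V)\text{ that factors through }U.
\end{equation}
Apply this with $V=\cS_0(T_i)$ to the inclusion $g$ of a torus $T_i\subset U\cap U'$, where $U,U'\in\fU$. It shows that $h_U$ and $h_{U'}$ agree on $T_i$. Their equalizer is therefore a locally closed subscheme of the reduced scheme $U\cap U'$ that contains every point, so it is all of $U\cap U'$.

Hence the $h_U$ glue to a morphism $h$, and $\varphi(g)=h\circ g$ for all $g$ by $(*)$. Compatibility of $\varphi$ with evaluation at $j_U$ says that its algebra map $\cO(Y_\C)\to\cO(X_\C)$ agrees with $h_\C^*$ after restriction to $U_\C$. As the $U_\C$ cover $X_\C$, the two maps are equal.

(2) A morphism with base extension $f$ is the same as a restriction of $\Ob(f)$ to the two subobjects. If the condition holds, the restriction exists because $f$ maps $X\pts{\mu(R)}$ into $X'\pts{\mu(R)}$. Conversely, a restriction sends $j_U$ to $f\circ j_U$, which must then factor through a member of $\fU'$.

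(3) If $f(T_i)\subset T'_j$, then $U_i\cap f^{-1}(U'_j)$ is a chart containing $T_i$ by Lemma \ref{lem:charts}. By minimality it equals $U_i$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{On the condition (R)}

\begin{example}\label{ex:main}
Let $B=\Z[2t,t^2,t^3]=\Z\oplus2\Z t\oplus t^2\Z[t]$ and $X=\Spec B$. The open set $t^2\ne0$ is $\Spec\Z[t^{\pm1}]$. Its reduced complement is $\Spec\Z$, defined by the ideal $(2t,t^2,t^3)$. So $X$ is an integral affine scheme with a torification.

The morphism $\A^1\to X$ is an isomorphism over $\C$ and on both tori. It therefore induces isomorphisms $\cL(\A^1)\cong\cL(X)$ and $\cS_0(\A^1)\cong\cS_0(X)$. For affine $X$ the functor of $\cS(X)$ is $\Hom(-,\cS_0(X))$, so also $\cS(\A^1)\cong\cS(X)$. Thus $\cL(X)$ and $\cS(X)$ have base extension $\A^1$. But $X\not\cong\A^1$, because $2t$ is a nonzero element of square zero in $B/2B$.

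This contradicts Theorems 2.10 and 3.11 of \cite{LL}. Their proofs rely on the identity $B[\delta^{-1}]\cap B_\C=B$, where $\delta$ vanishes outside the open tori. Here $\delta=t^2$, and $t$ lies in the left-hand side only.
\end{example}

\begin{example}
Without (R), the gadgets of an affine $X$ need not be affine varieties over $\F_1$ at all. Let $X\subset\Spec\Z[s,t,w]$ be the reduced union of
\[
 C_1=\{s=t=0\},\qquad C_2=\{s=0,\ tw=2\},\qquad C_3=\{t=2,\ w=1\}.
\]
It is torified by the origin, $C_1\cap\{w\ne0\}$, $C_2\cap\{t\ne0\}$ and $C_3\cap\{s\ne0\}$. Over $\C$, the curve $C_1$ is disjoint from the other two, which meet in one reduced point. So restriction to $C_2$ maps $\tB$ onto $E=\{b\in\Z[t^{\pm1}]: b(2)\in\Z\}$. The ideal $J=(t-2)\Z[t^{\pm1}]$ of $E$ has $E/J=\Z$ and $J/J^2\cong\Z[1/2]$, so it is not finitely generated. Hence $\tB$ is not noetherian, and the claim follows from Propositions \ref{prop:CC} and \ref{prop:S}.
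\end{example}

\subsection{On gluing and morphisms}

The following examples all satisfy (R).

\begin{example}\label{ex:sep}
Theorem \ref{thm:CC} needs separatedness. As in \cite[Remark 2.9]{LL}, torify $\A^2$ by $\{xy\ne0\}$, $\{x=0,\,y\ne0\}$, $T=\{y=0,\,x\ne1\}$ and the section $Q=(1,0)$. Let $X$ be the plane with $Q$ doubled.

A chart that meets $\{y=0\}$ contains $T$. It then contains the origin, and hence all of $\A^2\setminus Q$. Being affine, it is one of the two copies of $\A^2$. The direct limit of the charts thus consists of two planes glued along $\{y\ne0\}$. It has $q^2+q$ points over $\F_q$, whereas $X$ has $q^2+1$.
\end{example}

\begin{example}\label{ex:atlas}
The torified surjection $\Spec\Z\amalg\Gm\amalg\Spec\Z\to\mathbb P^1$ has an affine source, which maps into no chart. By Theorem \ref{thm:S}(2), it does not come from a morphism between the S--varieties defined by the maximal atlases.
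\end{example}

\begin{example}\label{ex:limit}
The gadget $\cL(X)$ can have open affine subvarieties other than the $\cL(U)$, and they cannot all be admitted in the direct limit. Let $X$ be the blow-up of $\Spec\Z[x,y]$ along $x=y=0$, and let $U=\Spec\Z[x,s]\subset X$, where $y=xs$. Torify $U$ in the standard way for the coordinates $x-2$ and $s$, and $X\setminus U=\Spec\Z[y]$ for the coordinate $y$. Then $U$ and $X\setminus\{s=0\}$ form an atlas.

Put $k=y(y-1)-20x$. Let $W$ and $W'$ be the open subgadgets given by $k\ne0$ in $X_\C$ and in $U_\C$. Their coordinate rings are $\C[x,y,1/k]$ and $\C[x,s,1/k]$. The function $k$ vanishes at the neutral elements of both tori outside $U$. It has no zero on the bidisc $|x-2|,|s|\le1$, where $|y(y-1)|\le12<|20x|$. So both $W$ and $W'$ have the functor $D\mapsto U\pts{D}$.

A regular function on $W'_\C$ has absolutely summable Taylor coefficients $c_m$ in $x-2$ and $s$. Suppose that its values on $U\pts{D}$ lie in $\Z[D]$ for all $D$. Taking $D=(\Z/n)^2$ shows that the sums $\sum_{m'\equiv m\ (n)}c_{m'}$ are integers. Letting $n\to\infty$, all $c_m$ are integers, so almost all vanish. The functions with integral values on $W'$ thus form the ring $\Z[x,s]$. Those on $W$ form the ring $\Z[x,s]\cap\C[x,y,1/k]=\Z[x,y]$, since $x$ and $k$ are coprime.

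As in Proposition \ref{prop:CC}, $W'$ and $W$ are affine CC--varieties with these two planes as base extensions. Now $W'\subset\cL(U)$ extends to an isomorphism, while $W'\subset W$ extends to the blow-down $U\to\A^2$. A direct limit that includes $W$ and $W'$ would therefore contract the line $x=0$ of $U$.
\end{example}

\end{document}
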